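\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Que}{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}

\begin{document}

\title[Solitary Points via Elliptic Curves]{Solitary Points on Real Surfaces via Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Brugall\'e and Labs proved that the largest number $\mu^3(A_1^\bullet,d)$ of
  solitary points on a surface of degree $d$ in $\RR P^3$ lies asymptotically
  between $\frac14d^3$ and $\frac5{12}d^3$, and that Chmutov's method cannot
  give more than $\frac14d^3$. We raise the lower bound to $\frac{13}{48}d^3$.

  For every even $d$ we construct a real surface of degree $d$ with exactly
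  $\frac1{48}(d-2)(13d^2-10d+24)$ singular points in $\CC P^3$, all of them
  real and solitary. This gives a sextic with $36$ and an octic with $97$
  solitary points. The surfaces are pull-backs of a single ellipsoid under
  maps induced by isogenies of real elliptic curves. We also improve the lower
  bound on the number of $A_{2k-1}^\bullet$-points for every $k\ge2$.
\end{abstract}

\maketitle

\section*{Introduction}

A real point of a real surface is a \emph{solitary point}, or
\emph{$A_1^\bullet$-singularity}, if the surface has the equation
$x^2+y^2+z^2=0$ in suitable real analytic coordinates centered at this point.
We write $\mu^3(A_1^\bullet,d)$ for the largest number of solitary points on a
real surface of degree $d$ in $\RR P^3$. No condition is imposed on the other
singularities of the surface.

Brugall\'e and Labs \cite{BL} proved that
\[
  \frac14d^3+o(d^3)\ \le\ \mu^3(A_1^\bullet,d)\ \le\ \frac5{12}d^3+o(d^3).
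\]
To our knowledge, neither constant has been improved since. Their surfaces are
obtained by Chmutov's method \cite{Chm}, and they showed that $\frac14$ is the
best constant this method can produce. Two questions arise.

\begin{Que}\label{que:quarter}
  Can a different construction give a constant larger than $\frac14$?
\end{Que}

\begin{Que}\label{que:limit}
  Does $\mu^3(A_1^\bullet,d)/d^3$ converge, and if so, is the limit
  $\frac5{12}$?
\end{Que}

The answer to Question \ref{que:quarter} is yes. In Theorem \ref{thm:main} we
construct, for each even $d$, a surface of degree $d$ whose only complex
singularities are
\[
  \frac{(d-2)(13d^2-10d+24)}{48}
\]
solitary points. Adding a plane when the degree is odd, we obtain for all $d$
(Corollary \ref{cor:asymptotic}):
\[
  \frac{13}{48}d^3+O(d^2)\ \le\ \mu^3(A_1^\bullet,d)\ \le\ \frac5{12}d^3+O(d^2).
\]
Table \ref{tab:bounds} shows the effect in low degree. The limit in Question
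\ref{que:limit} exists by a standard argument (Proposition \ref{prop:limit}).
We do not determine its value, and we do not improve the upper bound.

\begin{table}[h]
\begin{center}
  \begin{tabular}{|r||c|c|c|c||c|}
    \hline
    \rule{0pt}{1.1em}degree $d$ & $6$ & $8$ & $10$ & $12$ & large $d$\\
    \hline\hline
    \rule{0pt}{1.1em}lower bound of \cite{BL} & $29$ & $81$ & $174$ & $320$ &
    $\approx\frac{12}{48}d^3$\\[0.2em]
    \hline
    \rule{0pt}{1.1em}Theorem \ref{thm:main} & $36$ & $97$ & $204$ & $370$ &
    $\approx\frac{13}{48}d^3$\\[0.2em]
    \hline
    \rule{0pt}{1.1em}upper bound of \cite{BL} & $48$ & $134$ & $287$ & $529$ &
    $\approx\frac{20}{48}d^3$\\[0.2em]
    \hline
  \end{tabular}
\end{center}
\caption{Old and new bounds for $\mu^3(A_1^\bullet,d)$.}
\label{tab:bounds}
\end{table}

The construction starts from a real elliptic quartic curve $E$ whose real part
consists of two circles. A plane is determined by the four points in which it
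meets $E$, so an isogeny onto $E$ induces a map between two projective
$3$-spaces. Along this map we pull back the quadric formed by the tangent
planes of an ellipsoid. The ellipsoid encloses one circle of $E$ and touches it
four times, which yields about $\frac14d^3$ solitary points. It also touches
the four hyperosculating planes of the other circle, which yields about
$\frac1{48}d^3$ more.

An \emph{$A_{2k-1}^\bullet$-point} is a real singularity with local equation
$x^{2k}+y^2+z^2=0$, and $\mu^3(A_{2k-1}^\bullet,d)$ is defined as above. The
lower bound of \cite{BL} for this number has the leading coefficient
$\frac1{8k-4}$. In section \ref{sec:higher} we replace it by $\frac3{16k}$ for
all $k\ge2$, and by $\frac1{4k}$ for $k=2$ and $k=4$.

\section{An Elliptic Quartic Curve and its Planes}\label{sec:curve}

The geometry in this section is classical; see \cite{Edge} for more on elliptic
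quartics. We work with one explicit curve so that all later computations can be
checked by hand.

\subsection{The Curve}

Let $E\subset\CC P^3$ be given by
\begin{equation}\label{eq:E}
  X^2=(Z+W)(Z+18W),\qquad Y^2=(Z-W)(Z-18W).
\end{equation}
It is a non-singular intersection of two quadrics, so it has degree $4$ and
genus $1$. The function $t=Z/W$ has degree $4$ on $E$. It is ramified only over
$\pm1$ and $\pm18$, and over each of these values lie two real points of
ramification index $2$. The real part of $E$ consists of the two circles
\[
  E_0=\{p\in\RR E:\ |t(p)|\le1\},\qquad
  E_1=\{p\in\RR E:\ 18\le|t(p)|\le\infty\}.
\]

Each of the eight ramification points is \emph{hyperosculating}: some plane
meets $E$ only at this point. Indeed, for a point with $Y=0$ take the plane
tangent at that point to the first cone in \eqref{eq:E}, and for a point with
$X=0$ use the second cone.

We take $o=(\sqrt{38}:0:1:1)$ as the origin of $E$. Since $\RR E$ has two
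components, there is a number $\tau>0$ and an identification, compatible with
complex conjugation,
\[
  E=\CC/(\ZZ+i\tau\ZZ),\qquad E_0=\RR/\ZZ,\qquad E_1=\tfrac{i\tau}2+\RR/\ZZ .
\]
A hyperosculating point satisfies $4p=0$. Hence the points over $t=\pm1$ are
$\frac j4$, and those over $t=\pm18$ are
\[
  h_j=\tfrac{i\tau}2+\tfrac j4,\qquad j=0,1,2,3.
\]

\subsection{Planes as Quadruples of Points}

Let $P$ be the dual projective space, in which $(x:y:z:w)$ stands for the plane
$xX+yY+zZ+wW=0$. We denote an effective divisor of degree $4$ by
$[p_1,p_2,p_3,p_4]$, and keep the sign $+$ for the group law. By Abel's
Theorem, intersection with $E$ identifies $P$ with the set of such divisors
satisfying $p_1+p_2+p_3+p_4=0$. Put
\[
  A=\{(p_1,p_2,p_3,p_4)\in E^4:\ p_1+p_2+p_3+p_4=0\}.
\]
The map $\pi:A\to P$ which forgets the order of the points is the quotient by
the symmetric group $\Sym_4$. A point of $A$ is \emph{real} if its four
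coordinates are real.

We need formulas for two families of special planes.

\begin{Lem}\label{lem:osculating}
  For $p=(X:Y:Z:W)\in E$, the osculating plane $[p,p,p,-3p]$ is
  \[
    \bigl(X^3:-Y^3:-57\,W(Z^2+6W^2):-19\,Z(Z^2+54W^2)\bigr).
  \]
\end{Lem}
\begin{proof}
  The four entries have no common zero on $E$, because $X$ and $Y$ have none.
  It is therefore enough to treat a general point, where we may set $W=1$,
  $Z=t$ and differentiate with respect to $t$. From \eqref{eq:E} we get
  \[
    X^4-Y^4=76\,t(t^2+18),\qquad X^3X'-Y^3Y'=57(t^2+6),
  \]
  and $X^3X''=Y^3Y''=-\frac{289}4$. So the given linear form vanishes on
  $(X,Y,t,1)$ and on its first two derivatives.
\end{proof}

The points of $A$ of the form $(p,p,q,q)$ make up four curves
\[
  C_\eta=\{(p,p,\eta-p,\eta-p):\ p\in E\},\qquad 2\eta=0.
\]
Put $\varepsilon=\sqrt{18}$ and $\lambda_\pm=\frac12\pm\frac\varepsilon{19}$.
Both numbers $\lambda_\pm$ are positive.

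\begin{Lem}\label{lem:bitangent}
  The curves $\pi(C_\eta)$ are the four conics
  \begin{align*}
    \Gamma_1&=\{(x:0:u+v:u+18v):\ x^2=4uv\},\\
    \Gamma_2&=\{(0:y:u+v:-u-18v):\ y^2=4uv\},\\
    \Gamma_\pm&=\{(x:y:z:\pm\varepsilon z):\ x^2/\lambda_\pm+y^2/\lambda_\mp=z^2\}.
  \end{align*}
  The map $C_\eta\to\pi(C_\eta)$ is unramified at $(p,p,q,q)$ if $p\ne q$.
\end{Lem}
\begin{proof}
  The curve $E$ lies on four quadric cones: the two in \eqref{eq:E}, and
  \begin{equation}\label{eq:cones}
    \lambda_\pm X^2+\lambda_\mp Y^2=(Z\pm\varepsilon W)^2 .
  \end{equation}
  The four conics consist of the tangent planes of these cones. A tangent plane
  meets the cone in a double line, so it cuts out a divisor $[p,p,q,q]$ on $E$.
  Thus the four distinct conics are contained in the union of the four
  irreducible curves $\pi(C_\eta)$, and the first claim follows. The map
  $C_\eta\to\pi(C_\eta)$ has degree $2$, and for $p\ne q$ the point $[p,p,q,q]$
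  has two distinct preimages.
\end{proof}

\section{Surfaces in $\RR P^3$: The Upper Bound and the Limit}

The following bound comes from smoothing the surface and estimating the number
of its connected components.

\begin{Thm}[{Brugall\'e--Labs, \cite[Corollary 12]{BL}}]\label{thm:upper}
  For all $d\ge1$:
  \[
    \mu^3(A_1^\bullet,d)\le\frac{5d^3-18d^2+25d}{12}.
  \]
\end{Thm}

The next proof uses the substitution which Choi, Lam and Reznick \cite{CLR}
applied to zeros of non-negative forms.

\begin{Prop}\label{prop:limit}
  The sequence $\mu^3(A_1^\bullet,d)$ is non-decreasing, and
  $\mu^3(A_1^\bullet,d)/d^3$ converges to its supremum $\ell$.
\end{Prop}
\begin{proof}
  For the first claim, add a real plane which avoids the solitary points.

  Now take a surface of degree $m$ with $\mu^3(A_1^\bullet,m)$ solitary points.
  Choose an affine equation $f(x,y,z)=0$ for which they all lie in the cube
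  $(-1,1)^3$. Under the Chebyshev polynomial $T_n$, each point of $(-1,1)$ has
  $n$ simple real preimages. So $f(T_n(x),T_n(y),T_n(z))=0$ has at least
  $n^3\mu^3(A_1^\bullet,m)$ solitary points, and its degree is at most $mn$.
  Hence
  $\mu^3(A_1^\bullet,d)\ge\lfloor d/m\rfloor^3\mu^3(A_1^\bullet,m)$
  for all $d\ge m$. The lower limit of $\mu^3(A_1^\bullet,d)/d^3$ is therefore
  at least the supremum, which is finite by Theorem \ref{thm:upper}.
\end{proof}

\section{Surfaces in $\RR P^3$: Lower Bounds by Elliptic Folding}

Our main result is the following.

\begin{Thm}\label{thm:main}
  Let $d=2n$ with $n\ge1$. There is a real surface of degree $d$ which has
  exactly
  \[
    2n^2(n-1)+\binom{n-1}{3}\ =\ \frac{(d-2)(13d^2-10d+24)}{48}
  \]
  singular points in $\CC P^3$, all of which are real solitary points.
\end{Thm}

Together with Theorem \ref{thm:upper} and Proposition \ref{prop:limit}, it
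gives:

\begin{Cor}\label{cor:asymptotic}
  We have $\mu^3(A_1^\bullet,d)\ge\frac{13}{48}d^3+O(d^2)$ for all $d$, and
  $\frac{13}{48}\le\ell\le\frac5{12}$.
\end{Cor}

After recalling the constructions on which ours is modelled, we define the
folding maps in section \ref{sec:folding}. In section \ref{sec:local} we find
two ways in which an ellipsoid gives rise to solitary points. The theorem is
proved in section \ref{sec:proof}.

\subsection{Earlier Constructions}

The idea of producing double points by a pull-back is due to B.~Segre; see
\cite{CC}. If a surface is tangent to the branch locus of a finite map
$\CC P^3\to\CC P^3$, then its preimage acquires singularities over the points
of tangency. Segre used the map which squares the coordinates.

Chmutov \cite{Chm} used Chebyshev polynomials and their analogues in two
variables, the folding polynomials of \cite{HW}. These describe the power maps
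of an algebraic torus on its quotient by a Weyl group. He obtained about
$\frac5{12}d^3$ complex double points. Breske, Labs and van Straten \cite{BLS}
showed that these can all be made real, but they are then not solitary.

Brugall\'e and Labs kept the shape $f(x,y)=T_d(z)$ of Chmutov's equation and
took for $f$ a deformed equation of a rational Harnack curve. For even $d$ they
reached $\frac18(d-2)(2d^2-3d+4)$ solitary points \cite[Theorem 14]{BL}. The
number in Theorem \ref{thm:main} is larger by $\frac1{48}d(d-2)(d+8)$.

We replace the algebraic torus by the abelian variety $A$. The identity
$A/\Sym_4=\CC P^3$ is a classical case of Looijenga's theorem on root systems
and elliptic curves \cite{Loo}. In one variable, the maps induced by cyclic
isogenies are Zolotarev's fractions; see \cite{Bog}. What we gain from an
elliptic curve is its second real circle: an ellipsoid can enclose $E_0$ while
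its tangent planes meet $E_1$ in real points.

\subsection{Elliptic Folding Maps}\label{sec:folding}

Fix $n\ge1$, and consider the isogeny of degree $n$
\[
  \varphi:\ \widetilde E=\CC/(n\ZZ+i\tau\ZZ)\ \longrightarrow\ E=\CC/(\ZZ+i\tau\ZZ)
\]
induced by the identity of $\CC$. On both curves, the real points are those
with imaginary part in $\frac\tau2\ZZ$. So \emph{all preimages of a real point
are real}.

Define $\widetilde A\subset\widetilde E^4$ in the same way as $A$. Let
$\widetilde P$ be the linear system of effective divisors of degree $4$ and sum
$0$ on $\widetilde E$, and let $\widetilde\pi:\widetilde A\to\widetilde P$ be
the quotient by $\Sym_4$. With the Weierstrass function of $\widetilde E$, the
basis $1,\wp,\wp',\wp^2$ identifies $\widetilde P$ with $\CC P^3$ and its usual
real structure.

Applying $\varphi$ to each coordinate gives an unramified covering
$\psi:\widetilde A\to A$. It commutes with $\Sym_4$ and so descends to a real
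morphism, the \emph{folding map}
\[
  \Phi_n:\widetilde P\to P,\qquad
  [u_1,\dots,u_4]\mapsto[\varphi(u_1),\dots,\varphi(u_4)],
\]
with $\Phi_n\circ\widetilde\pi=\pi\circ\psi$. We call a divisor \emph{reduced}
if its four points are distinct.

\begin{Lem}\label{lem:count}
  \begin{enumerate}
  \item The map $\Phi_n$ is given by four real forms of degree $n$.
  \item If $p,q,r$ are distinct, then $[p,p,q,r]\in P$ has exactly
    $\frac12n^2(n-1)$ reduced preimages.
  \item The four points $[h_j,h_j,h_j,h_j]$ together have exactly
    $\binom{n-1}3$ reduced preimages.
  \end{enumerate}
\end{Lem}
\begin{proof}
  (1) A reduced divisor in $P$ has $n^3$ preimages: three of its points can be
  lifted freely, and the lift of the fourth is then determined. On the other
  hand, a morphism $\CC P^3\to\CC P^3$ given by forms of degree $e$ has degree
  $e^3$.

  (2) We choose two distinct points over $p$ and one point over $q$. The last
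  point is determined and lies over $r$. This gives $\binom n2n$ divisors.

  (3) The points over $h_j$ are $\frac{i\tau}2+\frac j4+k$ with $k\in\ZZ/n\ZZ$.
  Four of them add up to $0$ if and only if $j+k_1+\dots+k_4\equiv0\pmod n$.
  For $j\in\ZZ$, let $N(j)$ be the number of $4$-element subsets of $\ZZ/n\ZZ$
  with sum $-j$. The function $N$ has period $n$. It also has period $4$, as
  one sees by adding $1$ to each element of a subset. Computing its mean value
  over both periods, we get
  \[
    N(0)+N(1)+N(2)+N(3)=\frac4n\binom n4=\binom{n-1}3.\qedhere
  \]
\end{proof}

For a real surface $S\subset P$ of degree $m$, we put
\[
  \Theta=\pi^*S\subset A,\qquad S_n=\Phi_n^*S\subset\widetilde P .
\]
Then $S_n$ is a real surface of degree $mn$. Its singularities can be read off
from those of $\Theta$, which does not depend on $n$.

\begin{Prop}\label{prop:folding}
  \begin{enumerate}
  \item Let $a$ be a real singular point of $\Theta$. Every reduced preimage of
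    $\pi(a)$ is a real singular point of $S_n$ of the same real type as $a$.
  \item Suppose that $\Theta$ has only ordinary double points as singularities.
    Then every singular point of $S_n$ is a reduced preimage of $\pi(a)$ for
    some singular point $a$ of $\Theta$.
  \end{enumerate}
\end{Prop}
\begin{proof}
  We have $\widetilde\pi^*S_n=\psi^*\Theta$, and $\psi$ is a local isomorphism
  everywhere.

  (1) A reduced preimage of $\pi(a)$ can be written as
  $\widetilde\pi(\widetilde a)$ with $\psi(\widetilde a)=a$. The point
  $\widetilde a$ is real because $a$ is. Its coordinates are distinct, so
  $\widetilde\pi$ is a local isomorphism at $\widetilde a$. Thus $\psi$ and
  $\widetilde\pi$ identify the two germs over $\RR$.

  (2) Let $\widetilde\pi(\widetilde a)$ be a singular point of $S_n$, and let
  $f$ be a local equation of $S_n$ there. Then $f\circ\widetilde\pi$ is singular
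  at $\widetilde a$, so $a=\psi(\widetilde a)$ is a singular point of $\Theta$.
  By hypothesis, the Hessian of $f\circ\widetilde\pi$ at $\widetilde a$ is
  non-degenerate. As $df$ vanishes at $\widetilde\pi(\widetilde a)$, this
  Hessian is the pull-back of the Hessian of $f$ by $d\widetilde\pi$. So
  $d\widetilde\pi$ is injective at $\widetilde a$. If two coordinates of
  $\widetilde a$ were equal, then $d\widetilde\pi$ would vanish on the
  $(-1)$-eigenvector of the transposition exchanging them. Hence
  $\widetilde\pi(\widetilde a)$ is reduced.
\end{proof}

\subsection{Solitary Points from Ellipsoids}\label{sec:local}

Let $b$ be a real quadratic form in $X,Y,Z,W$ of signature $(3,1)$, that is,
with three positive squares and one negative square. Let $B$ be the symmetric
bilinear form with $B(v,v)=b(v)$. From now on, $S\subset P$ is the quadric of
planes tangent to the ellipsoid $b=0$. If we write planes as $B(\xi,\cdot)=0$,
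then $S$ has the equation $b(\xi)=0$.

\subsubsection{Points of Tangency}

The following lemma treats contact of any even order, which will be used again
in section \ref{sec:higher}.

\begin{Lem}\label{lem:tangency}
  \begin{enumerate}
  \item Let $p\in\RR E$. Suppose that $b|_E$ vanishes at $p$ to order exactly
    $2k$, where $k\ge1$, and that $b\le0$ on $\RR E$ near $p$. Suppose also that
    the tangent plane of $b=0$ at $p$ is $[p,p,q,r]$ with $p,q,r$ real and
    distinct. Then $(p,p,q,r)$ is an $A_{2k-1}^\bullet$-point of $\Theta$.
  \item Let $a=(p_1,p_2,p_3,p_4)$ be a complex singular point of $\Theta$ with
    $p_2,p_3,p_4$ distinct. Then $b(p_1)=0$, and $\pi(a)$ is the tangent plane
    of $b=0$ at $p_1$.
  \end{enumerate}
\end{Lem}
\begin{proof}
  Let $I\subset E\times P$ be the set of pairs consisting of a point of $E$ and
  a plane through it. This is a $\CC P^2$-bundle over $E$. The real morphism
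  $A\to I$, $a\mapsto(p_1,\pi(a))$, is injective near any point whose last
  three coordinates are distinct, so it is a local isomorphism there. In both
  parts we may therefore work on
  \[
    I=\{([v],[\xi]):\ [v]\in E,\ B(v,\xi)=0\},
  \]
  where $\Theta$ has the equation $b(\xi)=0$.

  (1) Let $s\mapsto[v(s)]$ be a real local parametrization of $E$ with
  $[v(0)]=p$. The point to be studied is $([v(0)],[v(0)])$. Choose a real vector
  $u$ with $b(u)=0$ and $B(v(0),u)\ne0$. For small real $s$, the span of $v(s)$
  and $u$ has signature $(1,1)$. Its orthogonal complement is thus positive
  definite, and has an orthonormal basis $e_1(s),e_2(s)$ depending analytically
  on $s$. The vector
  \[
    e_0(s)=v(s)-\frac{b(v(s))}{B(v(s),u)}\,u
  \]
  is orthogonal to $v(s)$, $e_1(s)$ and $e_2(s)$. Moreover $e_0(0)=v(0)$ and
  $b(e_0(s))=-b(v(s))$. Writing $\xi=e_0(s)+s_1e_1(s)+s_2e_2(s)$, we obtain real
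  local coordinates $(s,s_1,s_2)$ on $I$ in which
  \[
    b(\xi)=-b(v(s))+s_1^2+s_2^2 .
  \]
  By hypothesis $-b(v(s))=cs^{2k}+O(s^{2k+1})$ with $c>0$, which proves the
  claim.

  (2) At a singular point $([v],[\xi])$, the differential of $b(\xi)$ vanishes
  along the fiber of $I\to E$. So $\xi$ is orthogonal to all of $v^\perp$, and
  hence $[\xi]=[v]$.
\end{proof}

\subsubsection{Hyperosculating Planes}

Here no sign condition is needed, because the symmetry forces a non-degenerate
double point to be solitary. Consider the curve
\[
  \Delta=\{(p,p,p,-3p):\ p\in E\}\subset A,
\]
which is isomorphic to $E$.

\begin{Lem}\label{lem:vertex}
  Let $h\in\RR E$ satisfy $4h=0$. If $\Theta$ meets $\Delta$ at $(h,h,h,h)$ with
  multiplicity exactly $2$, then this point is a solitary point of $\Theta$.
\end{Lem}
\begin{proof}
  Write nearby points of $A$ as $(h+s_1,\dots,h+s_4)$ with $\sum s_i=0$. A real
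  local equation of $S$ pulls back to a real $\Sym_4$-invariant equation $f$ of
  $\Theta$. On the space $\sum s_i=0$ there is no non-zero invariant linear
  form, and the invariant quadratic forms are the multiples of $\sum s_i^2$.
  Hence $f=c\sum s_i^2+O(|s|^3)$ with $c\in\RR$. On $\Delta$ we get
  $f(s,s,s,-3s)=12cs^2+O(s^3)$, so $c\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We take
\[
  b=16X^2+16Y^2+121Z^2-729W^2 ,
\]
so that
\begin{equation}\label{eq:S}
  S:\quad \frac{x^2}{16}+\frac{y^2}{16}+\frac{z^2}{121}-\frac{w^2}{729}=0 .
\end{equation}
We determine all complex singular points of $\Theta$. After a permutation of
its coordinates, a point of $A$ has its last three coordinates distinct, or
lies on $\Delta$, or has the form $(p,p,q,q)$ with $p\ne q$. We treat these
cases in turn.

\subsubsection{Three Distinct Coordinates}

On $E$ we have $X^2+Y^2=2Z^2+36W^2$, and therefore
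\[
  b|_E=153\,(Z^2-W^2).
\]
So $b\le0$ on $E_0$. The zeros of $b|_E$ are the four points over $t=\pm1$, and
each has order $2$. The symmetries $X\mapsto-X$ and
$(X,Y,Z,W)\mapsto(Y,X,-Z,W)$ preserve $E$ and $b$, and they generate a group
which is transitive on these four points. It is thus enough to look at $o$.

The tangent plane of $b=0$ at $o$ is
\[
  16\sqrt{38}\,X=729W-121Z .
\]
It is tangent to $E$ at $o$, since $b|_E$ has a double zero there. To find its
other points on $E$, we set $W=1$, square, and use the first equation of
\eqref{eq:E}:
\[
  (729-121t)^2-16^2\cdot38\,(t+1)(t+18)=289\,(t-1)(17t-1233).
\]
The root $t=\frac{1233}{17}$ is larger than $18$. It gives one real value of
$X$ and two distinct real values of $Y$, hence two distinct points
$q,r\in E_1$. So the plane is $[o,o,q,r]$.

By Lemma \ref{lem:tangency}, the singular points of $\Theta$ with at least
three distinct coordinates are precisely the points lying over these four
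tangent planes, and they are real and solitary. The four planes are distinct
because their double points are.

\subsubsection{The Curve $\Delta$}

We substitute the formula of Lemma \ref{lem:osculating} into \eqref{eq:S}. As
$X^2$ and $Y^2$ are equal to $Z^2+18W^2\pm19ZW$, the result is $W^6\chi(t^2)$,
where
\begin{multline*}
  \chi(T)=\frac{(T+18)\bigl((T+18)^2+1083\,T\bigr)}8\\
  +\frac{3249}{121}(T+6)^2-\frac{361}{729}\,T(T+54)^2 .
\end{multline*}
The coefficient of $T^3$ is $\frac18-\frac{361}{729}\ne0$, so there is no zero
with $W=0$. We have
\[
  \chi(324)=342^2\,(171+25-196)=0 .
\]
Furthermore $\chi(-18)>0$ and $\chi(0)>0$, since at these values one of the
three terms vanishes and the other two are positive. Finally,
\[
  \chi(-6)=-9531+\frac{361\cdot512}{27}<0 .
\]
So $\chi$ has three simple roots: $324=18^2$ and two negative numbers.

The function $t^2$ on $E$ is unramified over the negative roots. At the
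corresponding points, $\Theta$ meets $\Delta$ with multiplicity $1$ and is
therefore non-singular. Over the root $324$ lie the four points $h_j$, where
$t^2$ has ramification index $2$. By Lemma \ref{lem:vertex}, the four points
$(h_j,h_j,h_j,h_j)$ are solitary points of $\Theta$.

\subsubsection{Two Pairs of Coordinates}

We check that $S$ meets each conic of Lemma \ref{lem:bitangent} in four
distinct points. On $\Gamma_1$ and on $\Gamma_2$, equation \eqref{eq:S} becomes
\[
  \frac{uv}4+\frac{(u+v)^2}{121}-\frac{(u+18v)^2}{729}=0 .
\]
The coefficient of $u^2$ is positive and that of $v^2$ is negative. So there
are two distinct solutions $(u:v)$, both with $uv\ne0$, and each gives two
points of the conic.

On $\Gamma_\pm$ we have to solve
\[
  \frac{x^2}{\lambda_\pm}+\frac{y^2}{\lambda_\mp}=z^2,\qquad
  x^2+y^2=\gamma z^2,\qquad\text{where }\
  \gamma=16\Bigl(\frac{18}{729}-\frac1{121}\Bigr).
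\]
The numbers $\lambda_+$ and $\lambda_-$ are distinct and irrational, while
$\gamma$ is rational. So these two linear equations in $x^2,y^2,z^2$ have a
unique solution up to a factor, and none of its entries is zero. Again we get
four points.

Hence all intersections of $S$ with the four conics are transverse. By Lemma
\ref{lem:bitangent}, if $\Theta$ contains a point $(p,p,q,q)$ with $p\ne q$,
then it meets the curve $C_\eta$ through this point with multiplicity $1$. So
$\Theta$ is non-singular there.

\subsubsection{The Count}

We have shown that all singular points of $\Theta$ are real and solitary. They
lie over four planes $[p,p,q,r]$ with $p,q,r$ distinct, and over the four planes
$[h_j,h_j,h_j,h_j]$. By Proposition \ref{prop:folding}, the singular points of
the surface $S_n$ of degree $2n$ are exactly the reduced preimages of these
eight planes, and they are all real and solitary. By Lemma \ref{lem:count},
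their number is
\[
  4\cdot\frac{n^2(n-1)}2+\binom{n-1}3 .
\]
Theorem \ref{thm:main} follows.\hfill\qed

\begin{Rem}
  The constants were found as follows. Replace $18$ by $N$ in \eqref{eq:E}. For
  every $\alpha>0$, the ellipsoid $X^2+Y^2+\alpha Z^2=(\alpha+2N+2)W^2$ touches
  $E_0$ four times. By symmetry, tangency to the four hyperosculating planes of
  $E_1$ is a single quadratic equation in $\alpha$. For $N=18$ it has the
  rational root $\alpha=\frac{121}{16}$.
\end{Rem}

\subsection{The Remaining Gap}

The folding maps can be applied to any real surface $S\subset P$. Suppose that
$S$ has degree $m$ and that $\pi^*S$ has $\nu$ real solitary points. Each of
them has $n^3$ preimages in $\widetilde A$, and all but $O(n^2)$ of these have
distinct coordinates. As $\widetilde\pi$ has degree $24$, Proposition
\ref{prop:folding} gives
\[
  \ell\ \ge\ \frac{\nu}{24\,m^3}.
\]
Our ellipsoid has $m=2$ and $\nu=4\cdot12+4=52$. A quadric which does not
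contain $E$ touches it at most four times, so the first term cannot be increased
by another choice of $b$. We do not know whether some other surface $S$ gives a
larger ratio.

The equality $\ell=\frac5{12}$ would imply that the largest number of connected
components of a non-singular real surface of degree $d$ is asymptotic to
$\frac5{12}d^3$. The best lower bound we know for that number is
$\frac38d^3+o(d^3)$, due to Bihan \cite{Bih} and Brugall\'e \cite{Bru}.

\section{Higher Singularities}\label{sec:higher}

If points of tangency of the ellipsoid with $E_0$ come together, then Lemma
\ref{lem:tangency} produces higher singularities. We first show that this can
be arranged.

\begin{Lem}\label{lem:contact}
  Let $p_1,\dots,p_l\in E_0=\RR/\ZZ$ be distinct points, and let $k_1,\dots,k_l$
  be positive integers with $\sum k_i=4$ and $\sum k_ip_i=\frac12$. Then there
  is a form $b$ of signature $(3,1)$ which satisfies the hypotheses of Lemma
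  \ref{lem:tangency}\,(1) at each $p_i$, with $k=k_i$.
\end{Lem}
\begin{proof}
  Let $D$ be the divisor in which $p_i$ has multiplicity $k_i$, and let
  $D_0=[0,\frac14,\frac12,\frac34]$. Both have degree $4$ and sum $\frac12$, so
  there is a real rational function $g$ on $E$ with divisor $D-D_0$. The form
  $Z^2-W^2$ cuts out $2D_0$. Hence $g^2(Z^2-W^2)$ is a real section of
  $\mathcal O_E(2)$ with divisor $2D$, which is non-positive on $E_0$ and
  positive on $E_1$. As $E$ is a complete intersection, this section is the
  restriction of a real quadratic form $b_1$.

  By \eqref{eq:cones}, the form
  $K=\lambda_+X^2+\lambda_-Y^2-(Z+\varepsilon W)^2$ vanishes on $E$. It has
  signature $(2,1)$, and its kernel is spanned by $c=(0,0,-\varepsilon,1)$.
  Since $1<\varepsilon<18$, we may represent all points of $\RR E$ by vectors
  with $Z+\varepsilon W=1$. For the rest of the proof we compute with these
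  vectors, and no longer in the group $E$.

  The involution
  $(X,Y,Z,W)\mapsto(X,Y,\varepsilon W,Z/\varepsilon)$ preserves $E$ and the
  normalization, and it exchanges $E_0$ and $E_1$. It moves every vector by a
  multiple of $c$. So it sends $p_i$ to a point $q_i=p_i+\nu_ic$ of $E_1$.

  The form $X^2+Y^2-2Z^2-36W^2$ vanishes on $E$ but not at $c$. By adding a
  multiple of it to $b_1$, we can prescribe $b_1(c)$ without changing $b_1|_E$.
  We do this so that
  \[
    b_1(c)>0\qquad\text{and}\qquad \nu_i^2\,b_1(c)<b_1(q_i)\quad\text{for all }i.
  \]
  Put $b=K+\delta b_1$ with $\delta>0$ small. Since $b_1(c)>0$, this form has
  signature $(3,1)$. On $E$ it equals $\delta b_1$, so it has the required
  zeros and sign.

  It remains to examine the tangent plane $B(p_i,\cdot)=0$. On the one hand,
  \[
    2B(p_i,q_i)=b(p_i)+b(q_i)-b(q_i-p_i)
    =\delta\bigl(b_1(q_i)-\nu_i^2\,b_1(c)\bigr)>0 .
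  \]
  On the other hand, let $q_i'\in E_1$ be obtained from $q_i$ by changing the
  signs of $X$ and $Y$. Then $B(p_i,q_i')=-2+O(\delta)<0$. So $B(p_i,\cdot)$
  takes both signs on the circle $E_1$, and has two distinct zeros there. The
  plane is also tangent to $E$ at $p_i$, and this accounts for all four
  intersection points.
\end{proof}

\begin{Prop}\label{prop:higher}
  For every fixed $k\ge2$ we have
  \[
    \mu^3(A_{2k-1}^\bullet,d)\ge\frac3{16k}d^3+O(d^2).
  \]
  For $k=2$ and $k=4$ we have the stronger bounds
  \[
    \mu^3(A_3^\bullet,d)\ge\frac18d^3+O(d^2),\qquad
    \mu^3(A_7^\bullet,d)\ge\frac1{16}d^3+O(d^2).
  \]
\end{Prop}
\begin{proof}
  Since we can add a plane, we may assume that $d=2n$ is even.

  The first bound needs only ingredients from \cite{BL}. By results of
  Kenyon--Okounkov and Mikhalkin, stated as \cite[Proposition 6]{BL}, there is a
  real polynomial $f(x,y)$ of degree $d$ with $\frac38d(d-2)$ non-degenerate
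  local maxima of value $0$. Let $g(z)$ be a polynomial of degree
  $\lfloor\frac d{2k}\rfloor$ whose roots are real and simple. The surface
  $f(x,y)=g(z)^{2k}$ has an $A_{2k-1}^\bullet$-point for each choice of one of
  these maxima and of a root of $g$.

  For the other two bounds, apply Lemma \ref{lem:contact} first with
  $p_1=0$, $p_2=\frac14$, $k_1=k_2=2$, and then with $p_1=\frac18$, $k_1=4$. By
  Lemma \ref{lem:tangency}, Proposition \ref{prop:folding} and Lemma
  \ref{lem:count}, the surface $S_n$ has at least $n^2(n-1)$ points of type
  $A_3^\bullet$ in the first case, and at least $\frac12n^2(n-1)$ points of type
  $A_7^\bullet$ in the second.
\end{proof}

For all $k\ge2$, the coefficient $\frac3{16k}$ exceeds the coefficient
$\frac1{8k-4}$ of \cite[Proposition 20]{BL}. For $A_3^\bullet$ and
$A_7^\bullet$, the previous values were $\frac1{12}$ and $\frac1{28}$.

\end{document}
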